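# What the Khovanov–Sazdanovic categories interpolate

Claude

*Autonomous unpublished manuscript*

### Cartan type Schur–Weyl duality, multiplicities, and abelian envelopes

**Abstract.** Khovanov and Sazdanovic attached a symmetric monoidal category $\mathrm{DCob}_\alpha$ to each rational power series $\alpha$, generalizing Deligne's $\mathrm{Rep}(S_t)$. We show that for nonzero constant $\alpha$ it is the Deligne category of Kac's Cartan type Lie superalgebras $\tilde S(n)$, by proving a Schur–Weyl duality with its exact stable range. For every $\alpha$ over $\mathbb C$ we determine the multiplicities of all indecomposable objects, and hence the tensor product rule and the Cartan matrix. We also decide when $\mathrm{DCob}_\alpha$ interpolates representation categories and when it has an abelian envelope. Along the way we prove, over any field, the Khovanov–Kononov–Ostrik conjecture on state spaces of polynomial theories.

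## 1. Introduction

We work over $\mathbb C$ unless stated otherwise. Let $\alpha(z)=\sum_g\alpha_gz^g$ be rational, and let $u_\alpha$ be the monic polynomial of the shortest linear recurrence satisfied by $(\alpha_g)$. Take the linearized category of oriented 2-dimensional cobordisms, and write $[r]$ for a union of $r$ circles. Evaluate the closed surface of genus $g$ to $\alpha_g$, and impose $u_\alpha(x)=0$, where $x$ is the cylinder with one handle. The additive Karoubi envelope is the category $\mathcal C_\alpha=\mathrm{DCob}_\alpha$ of [KS].

### Previous results

For $\alpha=t/(1-z)$ one gets Deligne's $\mathrm{Rep}(S_t)$, which interpolates the symmetric groups [De]. Its multiplicities and its abelian envelope are known [CO1, CO2].

Khovanov, Kononov and Ostrik [KKO] factored $\mathcal C_\alpha$ along the partial fractions of $\alpha$, and found the $\alpha$ that can be realized in an abelian tensor category. They identified the quotient by negligible morphisms for constant $\alpha$, where it comes from $\mathfrak{osp}(1|2)$, and for linear $\alpha$. For polynomials of higher degree they conjectured a basis of the state spaces.

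Flake, Laugwitz and Posur [FLP] classified the indecomposable objects and computed the associated graded of the Grothendieck ring. In [FLP2] they verified a necessary condition for the existence of an abelian envelope. Dimensions of cell modules are given in [GT].

To my knowledge, three questions were open beyond products of Deligne's categories. What does $\mathcal C_\alpha$ itself interpolate? How do its objects decompose? Does it have an abelian envelope? We answer all three.

### Schur–Weyl duality

For $c\in\mathbb C$, let $\mathcal C_c$ be the category in which handles vanish and the sphere equals $c$. For $c\ne0$ this is $\mathrm{DCob}_c$. For $c=0$ it is the inflation of [FLP, §9.4]. Its morphism spaces have bases of set partitions.

Let $n\ge2$ be even, $\Lambda_n=\Lambda[\xi_1,\dots,\xi_n]$ and $\omega=\xi_1\cdots\xi_n$. Write $\int f$ for the coefficient of $\omega$ in $f$, and put
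$$\varepsilon_c(f)=\int(1+c\omega)f,\qquad \mathfrak g_{n,c}=\{D\in\operatorname{Der}\Lambda_n:\ \varepsilon_c\circ D=0\}.$$
In Kac's notation [Ka], $\mathfrak g_{n,0}=S(n)$ and $\mathfrak g_{n,c}\cong\tilde S(n)$ for $c\ne0$. For $n\ge 4$ these are simple Lie superalgebras of Cartan type.

**Theorem A.** *The Frobenius superalgebra $(\Lambda_n,\varepsilon_c)$ defines a symmetric monoidal functor $\mathcal C_c\to\operatorname{Rep}\mathfrak g_{n,c}$. The induced map*
$$\operatorname{Hom}_{\mathcal C_c}([r],[s])\longrightarrow\operatorname{Hom}_{\mathfrak g_{n,c}}(\Lambda_n^{\otimes r},\Lambda_n^{\otimes s})$$
*is bijective if and only if $r+s\le n+1$.*

Since $\tilde S(2)\cong\mathfrak{osp}(1|2)$, the superalgebra found in [KKO] is the first member of this series.

### Multiplicities

Call $\alpha$ *local* if $u_\alpha=(x-\gamma)^e$ with $e\ge1$. If $\gamma=0$, then $\alpha$ is a polynomial of degree $e-1$. Otherwise it is a proper fraction with one pole, of order $e$. For local $\alpha$ the indecomposable objects $X_\lambda$ are indexed by partitions. Writing $\mathbb S_\nu$ for Schur functors and $s_\nu$ for Schur functions, put
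$$\chi_\lambda=\sum_\nu\,\big[\mathbb S_\nu[1]:X_\lambda\big]\,s_\nu .$$
For general $\alpha$, each indecomposable is an external product of local ones, and its series is the product of theirs (see §2).

Define $b^\delta_\lambda$ in the same way for the Brauer category $\mathrm{Rep}(O_\delta)$. These series are known. With $H=\sum_{a\ge0}h_a$, $H_+=H-1$, and brackets denoting plethysm, $b_\lambda^\delta=H[h_2]s_\lambda$ for $\delta\notin\mathbb Z$ [We]. For $\delta\in\mathbb Z$ they are given by the decomposition numbers of Brauer algebras [Ma, CD, CH].

**Theorem B.** *Apart from a simple pole, which gives Deligne's category, the local cases are as follows.*

1. *For a pole of order $e\ge2$: $\ \chi_\lambda=H[eH_+]\cdot s_\lambda[H_+]$.*
2. *For a polynomial of degree $m\ge2$: $\ \chi_\lambda=H\big[\sum_{a=1}^{m+1}(m+2-a)h_a\big]\cdot s_\lambda$.*
3. *For $\alpha=\alpha_0+\alpha_1z$ with $\alpha_1\neq0$: $\ \chi_\lambda=H^2\,b_\lambda^{\alpha_1-2}$.*
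4. *For a nonzero constant: $\ \chi_\lambda=H^2\,b_\lambda^{-2}$ if $\lambda$ has at least two columns, and*
$$\chi_{(1^k)}=H^2\sum_{j\ge k}(-1)^{j-k}\,b^{-2}_{(1^j)}\qquad(k\ge0).$$

For local $\alpha$ we have $\chi_\lambda=s_\lambda+{}$terms of higher degree. So the tensor product rule and the Cartan matrix are determined by
$$\chi_\nu[Y+Z]=\sum_{\lambda,\mu}[X_\lambda\otimes X_\mu:X_\nu]\,\chi_\lambda[Y]\chi_\mu[Z],$$
$$H\big[eH_+[Y+Z]\big]=\sum_{\lambda,\mu}\dim\operatorname{Hom}(X_\lambda,X_\mu)\,\chi_\lambda[Y]\chi_\mu[Z].$$
The first identity is the Littlewood–Richardson rule. The second is the character of the cobordism basis.

Theorems A and B also decompose the $\tilde S(n)$-module $\Lambda_n^{\otimes r}$ into indecomposables for $n\ge2r$. For example, when $r=3$ the summands $\varnothing,(1),(2),(1^2),(3),(2,1),(1^3)$ occur $5,9,6,5,1,2,1$ times.

The *state space* $A_\alpha(r)$ is $\operatorname{Hom}([0],[r])$ modulo the kernel of the gluing pairing. Its character is the degree $r$ part of $\chi_\varnothing$, so Theorem B computes it for all rational $\alpha$. The next theorem proves the conjecture of [KKO, §7.3].

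**Theorem C.** *Over any field, let $\alpha$ be a polynomial of degree $m\ge2$. Then $A_\alpha(r)$ has a basis consisting of the surfaces in which every component has genus $g$ and $a\ge1$ boundary circles with $g+a\le m+1$. The Gram determinant of this basis is $\pm\alpha_m^{N}$, where $N$ is the total number of components of all basis elements.*

### Interpolation and abelian envelopes

As in [CEOP], a *tensor category* is a $\mathbb C$-linear abelian rigid monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. A *weak abelian envelope* of $\mathcal C$ is a faithful monoidal functor to a tensor category through which every other such functor factors, essentially uniquely, by an exact monoidal functor. It is an *abelian envelope* if it is also full.

Call $\mathcal C$ an *interpolation category* if it is equivalent to a full symmetric monoidal subcategory of an ultraproduct of categories $\operatorname{Rep}G_i$. Here the $G_i$ are affine supergroup schemes over algebraically closed fields whose ultraproduct is identified with $\mathbb C$. This is the sense in which $\mathrm{Rep}(S_t)$ interpolates the symmetric groups [De, Ha].

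Let $P$ be the polynomial part of $\alpha$. If $\deg P\ge2$ or $\alpha$ has a multiple pole, then $\mathcal C_\alpha$ has no monoidal functor to a tensor category ([KKO, §3], recalled in §6).

**Theorem D.** *Suppose that $\alpha\neq 0$, all poles of $\alpha$ are simple, and $\deg P\le1$.*

1. *$\mathcal C_\alpha$ has a faithful symmetric monoidal functor to a symmetric tensor category whose objects have finite length.*
2. *$\mathcal C_\alpha$ is an interpolation category if and only if $P$ is constant. It then interpolates $\tilde S(n)\times S_{N_1}\times\dots\times S_{N_s}$, with one symmetric group for each pole, and with $\tilde S(n)$ omitted if $P=0$.*
3. *$\mathcal C_\alpha$ has an abelian envelope if $P=0$. If $P\ne0$, it does not even have a weak one.*

Thus $\mathcal C_\alpha$ is an interpolation category exactly when $u_\alpha$ is squarefree. For $c\ne0$, the category $\mathcal C_c$ is a full subcategory of a symmetric tensor category and yet has no abelian envelope.

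## 2. Results we use

Put $R=\mathbb C[x]/(u_\alpha)$ and $\varepsilon(x^g)=\alpha_g$. The form $\varepsilon(ab)$ on $R$ is nondegenerate, by minimality of $u_\alpha$.

**(F1)** [KS, Theorem 1], [KKO, §2.3]. The cobordisms without closed components, and with all genera less than $\deg u_\alpha$, form a basis of $\operatorname{Hom}([r],[s])$. So a morphism is a combination of set partitions with blocks labelled by $R$. A commutative Frobenius algebra with $u_\alpha(x)=0$ and closed-surface values $\alpha_g$ defines a symmetric monoidal functor out of $\mathcal C_\alpha$.

**(F2)** [KKO, §§2.1, 2.4, 6.1]. If $\alpha=\sum_i\alpha^{(i)}$ is the decomposition into local partial fractions, then $\mathcal C_\alpha\simeq\boxtimes_i\,\mathcal C_{\alpha^{(i)}}$. Under this equivalence $[1]$ becomes the sum of the generators of the factors. Moreover $\mathcal C_{\beta/(1-\gamma z)}\simeq\mathrm{Rep}(S_{\beta\gamma})$ for $\beta\gamma\ne0$, and $\mathcal C_c\simeq\mathcal C_1$ for $c\neq0$.

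**(F3)** [FLP, §7]. The quotient of $\operatorname{End}([l])$ by the morphisms factoring through sums of objects $[l']$ with $l'<l$ is $R^{\otimes l}\rtimes S_l$. For local $\alpha$, the object $\mathbb S_\lambda[1]$ is the sum of $X_\lambda$ and objects $X_\mu$ with $|\mu|<|\lambda|$. In general the indecomposables are the external products of those of the local factors. The indecomposables $W_\lambda$ of $\mathrm{Rep}(O_\delta)$ are obtained in the same way from its generator $W$ [CH].

**(F4)** [KKO, Theorem 5.5], [FLP, §9.2]. For $c\ne0$ there is a symmetric monoidal functor $Q:\mathcal C_c\to\operatorname{Rep}\mathfrak{osp}(1|2)$ with $Q[1]=V_0\oplus V_1$. Here $V_k$ is the irreducible module of dimension $2k+1$, and $V_1=\mathbb C^{1|2}$. One has $QX_{(1^k)}=V_k$, and $QX_\lambda=0$ for all other $\lambda$.

## 3. Proof of Theorem A

The form $\varepsilon_c$ is even and nondegenerate, and $\varepsilon_c(1)=c$. In any commutative Frobenius superalgebra, $\varepsilon(xf)$ is the supertrace of multiplication by $f$. This vanishes on $\Lambda_n$, so $x=0$. All structure maps are $\mathfrak g_{n,c}$-equivariant, so the functor exists.

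By duality we may take $s=0$. A set partition $\pi$ of $\{1,\dots,r\}$ gives the invariant form $\phi^c_\pi$ on $\Lambda_n^{\otimes r}$ which multiplies the arguments within each block and applies $\varepsilon_c$ to each product.

### 3.1. The range cannot be improved

The kernel of the multiplication $\Lambda_n\otimes\Lambda_n\to\Lambda_n$ is generated by $n$ odd elements. Its $(n+1)$-st power is therefore zero, and
$$(\varepsilon_c\otimes\varepsilon_c)\Big((f_0\otimes1)\prod_{i=1}^{n+1}(f_i\otimes1-1\otimes f_i)\Big)=0 .$$
This is a nontrivial relation among the $\phi^c_\pi$ for $r=n+2$. Tensoring with copies of $\varepsilon_c$ gives one for every larger $r$. The case $r=0$ is trivial, so from now on $1\le r\le n+1$.

### 3.2. Reduction to $c=0$

Grade $\Lambda_n^{\otimes r}$ by total degree. Write a linear form as $\phi=\sum\phi_j$, with $\phi_j$ supported in degree $j$. Call the nonzero $\phi_j$ with largest $j$ the *top component*.

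If $D\in S(n)$, then $D-c\omega D\in\mathfrak g_{n,c}$, because $(1+c\omega)(1-c\omega)=1$. So for $\mathfrak g_{n,c}$-invariant $\phi$ and homogeneous $D\in S(n)$ we have
$$\phi_j\circ D=c\,\phi_{j+n}\circ(\omega D).$$
Hence the top component of $\phi$ is $S(n)$-invariant.

The top component of $\phi_\pi^c$ is $\phi^0_\pi$. If the $\phi^0_\pi$ form a basis of the $S(n)$-invariants, induction on the top degree therefore shows that the $\phi_\pi^c$ form a basis of the $\mathfrak g_{n,c}$-invariants. We now take $c=0$.

### 3.3. Plücker coordinates

Let $U$ have basis $e_1,\dots,e_r$. Identify $\Lambda_n^{\otimes r}$ with $\Lambda(U)^{\otimes n}$, sending $\xi_a$ in the $i$-th factor to $e_i$ in the $a$-th factor. For a tuple $T=(i_1,\dots,i_d)$ put
$$e_T=e_{i_1}\wedge\dots\wedge e_{i_d},\qquad p_T=\det(v_{i_1},\dots,v_{i_d}),$$
where $v_1,\dots,v_r$ are generic vectors in $\mathbb C^d$. Let $\mathsf P^d$ be the algebra generated by these minors, graded by $\deg p_T=1$.

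The degree $n$ part $\mathsf P^d_n$ is the irreducible $GL(U)$-module of shape $(n^d)$, which occurs once in $(\Lambda^dU)^{\otimes n}$. Skew Howe duality states that
$$\Lambda(\mathbb C^n\otimes U)=\bigoplus_\mu\mathbb S_\mu\mathbb C^n\otimes\mathbb S_{\mu'}U .$$
So the coinvariants of $\mathfrak{sl}_n\subset S(n)$ are $\mathbb C\oplus\bigoplus_{d=1}^r\mathsf P^d_n$. The projection sends $e_{T_1}\otimes\dots\otimes e_{T_n}$ to $p_{T_1}\cdots p_{T_n}$ if all the $T_a$ have the same length, and to $0$ otherwise.

An $S(n)$-invariant form kills $1$, which lies in the image of $\partial_1$. It is therefore a linear form on $\bigoplus_{d\ge1}\mathsf P_n^d$.

Suppose $\pi$ has $d$ blocks. Let $v_\pi$ be the point at which $v_i$ is the basis vector of $\mathbb C^d$ indexed by the block containing $i$. Multiplication within blocks is the map $\Lambda(U)^{\otimes n}\to\Lambda(\mathbb C^d)^{\otimes n}$ induced by $e_i\mapsto v_i$. Hence $\phi^0_\pi$ is, up to sign, evaluation of $\mathsf P^d_n$ at $v_\pi$.

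Write $T[i\to j]$ for the tuple $T$ with the entry $i$ replaced by $j$.

**Lemma 3.1.** *Every $S(n)$-invariant form vanishes on the degree $n$ part of the ideal of $\mathsf P^d$ generated by the relations*
$$p_T\prod_{a=1}^qp_{T_a}\ \equiv\ \sum_{i\in T}p_{T[i\to j]}\prod_{a=1}^qp_{T_a[j\to i]},\tag{3.1}$$
*where $q\ge0$, $j\notin T$, and $j\in T_a$ for all $a$.*

*Proof.* We may assume $q<n$ and $T_a=(j,T_a')$. The derivation $D=\xi_2\cdots\xi_{q+1}\partial_1$ lies in $S(n)$, since $Df$ never involves $\xi_1$.

On a tensor of homogeneous factors, $D$ acts, up to a common sign, as the sum over $i$ of the following operation: contract $e_i$ in the first factor, and multiply each of the next $q$ factors on the left by $e_i$. Apply it to
$$(e_j\wedge e_T)\otimes e_{T_1'}\otimes\dots\otimes e_{T'_q}\otimes(\text{any }n-q-1\text{ factors of length }d).$$
Contracting $e_j$ in $e_j\wedge e_T$ gives $e_T$. Contracting $e_i$ for $i\in T$ gives $-e_{T[i\to j]}$. Projecting to $\mathsf P^d_n$ gives the difference of the two sides of (3.1), multiplied by an arbitrary monomial. ∎

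Geometrically, the relations with $q=0$ and $q=2$ say that the row space of $(v_1\cdots v_r)$ is a unital subalgebra of $\mathbb C^r$. Such subalgebras correspond to set partitions.

We record two special cases. Take distinct $i,k\in T$ and $j\notin T$, and put $T^*=T[i\to j]$, $p=p_T$, $p_*=p_{T^*}$. Applying (3.1) to $(T_1,T_2)=(T^*,T^*)$ and to $(T^*,T[k\to j])$ gives
$$p\,p_*^2\equiv p^2p_*,\qquad p\,p_*\,p_{T[k\to j]}\equiv0.\tag{3.2}$$
All other terms contain a minor with a repeated index.

### 3.4. Independence

Let $d\ge2$ and $N=n-r+d$. Then $N\ge d-1\ge 1$. For a $d$-tuple $T$ of distinct indices and a map $\kappa$ from the complement of $T$ to $T$, put
$$M_{T,\kappa}=p_T^{\,N}\prod_{j\notin T}p_{T[\kappa(j)\to j]}\ \in\ \mathsf P^d_n.$$
Let $\pi(T,\kappa)$ be the partition with blocks $\{i\}\cup\kappa^{-1}(i)$ for $i\in T$.

We have $p_T(v_\pi)\ne0$ exactly when $T$ meets every block of $\pi$. Hence $M_{T,\kappa}(v_\pi)\ne0$ exactly when $\pi=\pi(T,\kappa)$. So the $\phi_\pi^0$ with $d$ blocks are independent. The single form with $d=1$ is nonzero, and forms with different $d$ are supported in different degrees.

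### 3.5. Spanning

Let $\bar{\mathsf P}$ be the degree $n$ part of the quotient of $\mathsf P^d$ by (3.1). It remains to bound $\dim\bar{\mathsf P}$ by the number of set partitions with $d$ blocks.

For $d=1$, the case $q=0$ of (3.1) makes all the $p_{(i)}$ congruent, so $\dim\bar{\mathsf P}\le1$.

For $d=2$, it gives $p_{(i,k)}\equiv y_k-y_i$, where $y_i=p_{(1,i)}$. By (3.2), $y_iy_k^2\equiv y_i^2y_k$. So a monomial of degree $n$ in $y_2,\dots,y_r$ is determined by its support, and $\dim\bar{\mathsf P}\le2^{r-1}-1$, as required.

Now let $d\ge3$, so that $N\ge2$.

*Step 1. For $0\le h\le r-d$, the space $\bar{\mathsf P}$ is spanned by monomials for which there is a set $E$ of $h$ indices, each occurring exactly once.*

Take such a monomial with $h<r-d$. At most $h<n$ factors meet $E$, so some factor $p_T$ has $T\cap E=\varnothing$. Choose $j\notin T\cup E$, and apply (3.1) with $T_1,\dots,T_q$ all the factors containing $j$. In each resulting term, $j$ and the elements of $E$ occur exactly once. The claim follows by induction.

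*Step 2. The $M_{T,\kappa}$ span $\bar{\mathsf P}$.*

Take a monomial from Step 1 with $h=r-d$, and let $T$ be the complement of $E$. The monomial is linear in each $v_j$ with $j\in E$. Substitute Cramer's rule
$$v_j=\sum_{i\in T}\frac{p_{T[i\to j]}}{p_T}\,v_i$$
and expand. Each of the $n$ minors becomes $0$ or $\pm p_T$, so the result is a linear combination of the $M_{T,\kappa}$.

*Step 3. The class of $M_{T,\kappa}$ depends only on $\pi(T,\kappa)$.*

Reordering $T$ has no effect, since $n$ is even. So it suffices to replace one representative $i\in T$ by another element $j$ of its block. Use the notation of (3.2), and let $\kappa^*$ describe the same partition relative to $T^*$. Then
$$M_{T,\kappa}=p^Np_*\prod_lp_{T[\kappa(l)\to l]},\qquad M_{T^*,\kappa^*}=p_*^Np\prod_lp_{T^*[\kappa^*(l)\to l]},$$
where $l$ runs over the complement of $T\cup\{j\}$.

By (3.2), $p_*^Np\equiv p^Np_*$, and the latter is a multiple of $p^2p_*$. If $\kappa(l)=i$, the two factors indexed by $l$ coincide. If $\kappa(l)=k\ne i$, use the Plücker relation
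$$p\,p_{T^*[k\to l]}=p_*\,p_{T[k\to l]}-p_{T[k\to j]}\,p_{T[i\to l]}.$$
Multiplying by $pp_*$ and applying (3.2) gives
$$p^2p_*\,p_{T^*[k\to l]}\equiv p^2p_*\,p_{T[k\to l]}.$$
Replacing the factors one at a time, we obtain $M_{T,\kappa}\equiv M_{T^*,\kappa^*}$. This proves Theorem A. ∎

## 4. Multiple poles and polynomials of degree at least two

Let $u_\alpha=(x-\gamma)^e$ and $y=x-\gamma$. Apart from the statements about $\chi_\lambda$, this section is valid over any field.

### 4.1. A pairing that computes multiplicities

By (F3), setting $x=\gamma$ gives an algebra map $\rho$ from $\operatorname{End}([l])$ onto the group algebra of $S_l$. Let $\tau(f)$ be the coefficient of the identity in $\rho(f)$. On $\operatorname{Hom}([l],[r])$ define the symmetric form
$$\langle f,f'\rangle=\tau(f'^\dagger f),$$
where $\dagger$ reflects cobordisms. Let $L(l,r)$ be the quotient by its radical. In particular $L(0,r)=A_\alpha(r)$.

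**Lemma 4.1.** *Over $\mathbb C$, let $e_\lambda\in\mathbb CS_l$ be a primitive idempotent of type $\lambda$. The degree $r$ part of $\chi_\lambda$ is the Frobenius characteristic of the $S_r$-module $L(l,r)e_\lambda$.*

*Proof.* Let $f=fe_\lambda$, viewed as a morphism $\mathbb S_\lambda[1]\to[r]$. It lies outside the radical exactly when $\rho(gf)\ne0$ for some $g$. Since $\mathbb CS_le_\lambda$ is simple, this is equivalent to $\rho(gf)=e_\lambda$ for some $g=e_\lambda g$.

By (F3), the restriction of $\rho$ to $\operatorname{End}(\mathbb S_\lambda[1])$ is the projection to the residue field of $\operatorname{End}(X_\lambda)$. So the condition says that $f|_{X_\lambda}$ is a split monomorphism. Hence $L(l,r)e_\lambda$ is the multiplicity space of $X_\lambda$ in $[r]$. ∎

A basis cobordism lies in the radical if some component has two inputs, or has an input and no output. Modulo the radical, a handle on a component with an input equals $\gamma$.

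So $L(l,r)$ is spanned by *diagrams*. A diagram is a set partition of $\{1,\dots,r\}$ with $l$ distinct blocks marked $1,\dots,l$, and with a label $y^j$, $0\le j<e$, on each unmarked block.

To pair diagrams $b$ and $b'$, form the bipartite multigraph whose vertices are their blocks and whose edges are the $r$ circles. The pairing vanishes unless, for each $i$, the two vertices marked $i$ lie in one component with no other marked vertex. In that case it is a product over the components. A component with $v$ vertices, $E$ edges and total label $y^J$ contributes
$$\varepsilon(y^Jx^{E-v+1})\ \text{ if it is unmarked},\qquad (y^Jx^{E-v+1})\big|_{x=\gamma}\ \text{ if it is marked}.\tag{4.1}$$
Every component has $v\ge2$.

### 4.2. Triangularity

We treat two cases.

* **Case I: $\gamma\ne0$ and $e\ge2$.** An unmarked block with label $y^j$ has degree $2j-(e-1)$, and a marked block has degree $0$. Every diagram is called *admissible*. The dual diagram $b^\vee$ replaces each $j$ by $e-1-j$.
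* **Case II: $\gamma=0$ and $m=e-1\ge2$.** An unmarked block of size $a$ with label $x^j$ has degree $2j+a-(m+1)$, and a marked block of size $a$ has degree $a-1$. A diagram is *admissible* if its marked blocks are singletons and its unmarked blocks satisfy $j+a\le m+1$. Its dual $b^\vee$ replaces each $j$ by $m+1-a-j$.

The degree of a diagram is the sum over its blocks. In both cases $b\mapsto b^\vee$ is an involution on admissible diagrams that negates the degree.

**Lemma 4.2.** *If $\deg b+\deg b'>0$, then $\langle b,b'\rangle=0$. If $\deg b+\deg b'=0$, then $\langle b,b'\rangle\ne0$ exactly when $b$ is admissible and $b'=b^\vee$.*

*Proof.* We show that a component with nonzero contribution (4.1) has total degree at most $0$, and determine when equality holds.

In Case I, an unmarked component needs $J\le e-1$. Its degree $2J-v(e-1)$ is then at most $0$, with equality exactly when $v=2$ and $J=e-1$. Its contribution is then $\gamma^{E-1}\varepsilon(y^{e-1})$, which is nonzero because $\varepsilon$ is nondegenerate. A marked component needs $J=0$, so its degree is $-(v-2)(e-1)$. This is zero exactly when $v=2$, and the contribution is then $\gamma^{E-1}\ne0$.

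In Case II, an unmarked component has genus $g=J+E-v+1$, and we need $g\le m$. Its degree is
$$2J+2E-v(m+1)=2(g-m)-(v-2)(m-1)\le0.$$
Equality holds exactly when $v=2$ and $g=m$, and the contribution is then $\alpha_m$. A marked component needs $J=0$ and $E=v-1$. Its degree is
$$2E-2-(v-2)(m+1)=-(v-2)(m-1)\le0.$$
Equality holds exactly when $v=2$ and $E=1$, and the contribution is then $1$.

Summing over the components proves both claims. ∎

Let $\mathrm{Ad}$ be the span of the admissible diagrams. Ordered by degree, the matrix $(\langle b,b'^\vee\rangle)$ is triangular with nonzero diagonal. So the form is nondegenerate on $\mathrm{Ad}$. In Case I this already shows that the diagrams form a basis of $L(l,r)$. In Case II we must still show that $\mathrm{Ad}$ spans.

### 4.3. Spanning in Case II

**Lemma 4.3.** *In Case II, if $f:[l]\to[r]$ is in the radical, then so is $f\otimes f'$ for every $f':[l']\to[r']$.*

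*Proof.* For $a\in R$, let $\eta_a:[0]\to[1]$ and $\varepsilon_a:[1]\to[0]$ be the discs labelled $a$. Let $(w_i)$ be the basis of $R$ dual to $(x^i)_{0\le i\le m}$, and put
$$\theta=x^{m-1}\Big(\mathrm{id}-\sum_i\eta_{x^i}\,\varepsilon_{w_i}\Big)\in\operatorname{End}([1]).$$
Then $\theta\eta_a=0$ and $\varepsilon_a\theta=0$ for all $a$.

Since $w_i$ is orthogonal to the ideal $(x^{i+1})$, it is divisible by $x^{m-i}$. So $\theta$ is the tube $x^{m-1}$ plus a combination of *cut terms* $\eta_{x^a}\varepsilon_{x^b}$, in which $a,b\ge m-1$ and at least one of $a,b$ equals $m$.

We claim that
$$\operatorname{tr}(f\,\theta^{\otimes l})=\alpha_m^{\,l}\,\tau(f)\qquad\text{for all } f\in\operatorname{End}([l]).\tag{4.2}$$
Let $f$ be a basis cobordism. Form the graph whose vertices are the components of $f$ and whose $i$-th edge joins the $i$-th output to the $i$-th input. The trace is obtained by placing $\theta$ on every edge.

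If some vertex has valence one, both sides of (4.2) vanish. So assume that all valences are at least two. A cut term puts $x^m$ on some vertex. A second half-edge at that vertex adds at least $m-1\ge1$ further handles, so the contribution is zero. Hence only tubes contribute.

A component of the graph with $E$ edges contains a cycle, so it gives a surface of genus at least $1+E(m-1)$. This exceeds $m$ unless $E=1$. The trace therefore vanishes unless $f=\mathrm{id}$, and for $f=\mathrm{id}$ it equals $\alpha_m^l$. This proves (4.2).

By (4.2), a morphism $f:[l]\to[r]$ lies in the radical exactly when $f\theta^{\otimes l}$ is negligible. The lemma follows because negligible morphisms form a tensor ideal. ∎

**Proposition 4.4.** *In Case II the admissible diagrams form a basis of $L(l,r)$.*

*Proof.* We use induction on $r$, for all $l$ at once. Up to permutations, a diagram with several blocks is a tensor product of smaller diagrams. Products of admissible diagrams are admissible. So, by induction and Lemma 4.3, such a diagram lies in $\mathrm{Ad}$ modulo the radical.

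Thus $L(l,r)$ is spanned by $\mathrm{Ad}$ and the inadmissible one-block diagrams. Each of the latter has positive degree: it is either marked with $a\ge2$, or unmarked with $j+a\ge m+2$.

Let $b$ be one of them, and choose $f\in\mathrm{Ad}$ such that $b-f$ is orthogonal to $\mathrm{Ad}$. By Lemma 4.2, $b$ is orthogonal to $\mathrm{Ad}_{\ge0}$, and hence so is $f$. The orthogonal complement of $\mathrm{Ad}_{\ge0}$ in $\mathrm{Ad}$ contains $\mathrm{Ad}_{>0}$ and has dimension $\dim\mathrm{Ad}_{<0}=\dim\mathrm{Ad}_{>0}$. So $f\in\mathrm{Ad}_{>0}$.

Now $b-f$ is a combination of diagrams of positive degree. By Lemma 4.2 it is also orthogonal to every inadmissible one-block diagram. Hence $b-f$ lies in the radical. ∎

Taking $l=0$ proves **Theorem C**. The determinant is read off from the diagonal entries found in Lemma 4.2.

In both cases, $L(l,r)$ is the permutation module of $S_r\times S_l$ on the admissible diagrams. After applying $e_\lambda$, the marked blocks contribute $s_\lambda[H_+]$ in Case I and $s_\lambda$ in Case II. The unmarked blocks contribute $H[\sum_a n_ah_a]$, where $n_a$ is the number of admissible labels on a block of size $a$. This number is $e$ in Case I and $\max(0,m+2-a)$ in Case II. Lemma 4.1 now gives **Theorem B(1) and (2)**. ∎

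## 5. Polynomials of degree at most one

Let $\alpha=\alpha_0+\alpha_1z\neq0$ and $\delta=\alpha_1-2$. Let $W$ be the generator of $\mathrm{Rep}(O_\delta)$, with its symmetric form $B$. Following [KKO, §2.2], consider the graded commutative algebra
$$A=A(W)=\mathbf 1\oplus W\oplus\mathbf 1\omega,\qquad ww'=B(w,w')\,\omega,$$
with $\varepsilon(1)=\alpha_0$, $\varepsilon|_W=0$ and $\varepsilon(\omega)=1$. It is a Frobenius algebra with handle element $\alpha_1\omega$. So it defines a functor $F:\mathcal C_\alpha\to\mathrm{Rep}(O_\delta)$.

We will use three observations.

(a) Since $A=W\oplus\mathbf 1^{\oplus2}$, we have $\sum_\nu[\mathbb S_\nu A:W_\lambda]\,s_\nu=H^2b_\lambda^\delta$.

(b) $W_\lambda$ is a summand of $FX_\lambda$. Indeed, it occurs in $\mathbb S_\lambda A$ and in no $A^{\otimes j}$ with $j<|\lambda|$.

(c) Let $p:A\to\mathbf 1$ be the augmentation. All morphisms between tensor powers of $A$ are generated by $p$ and the image of $F$, under linear combinations, composition and tensor product. Indeed, the dual of $p$ is $\omega$. The maps $1,\ \omega,\ p,\ \varepsilon-\alpha_0p$ split off the two copies of $\mathbf 1$, and so give the projector onto $W$. Brauer diagrams on $W$ are obtained from those on $A$ by applying this projector.

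If $\alpha_1\ne0$, then $p=\alpha_1^{-1}\varepsilon\circ x$ lies in the image of $F$. So $F$ is full by (c), and each $FX_\lambda$ is indecomposable or zero. Now (b) gives $FX_\lambda=W_\lambda$, and (a) gives **Theorem B(3)**.

From now on $\alpha=c\ne0$, so $\delta=-2$. In this case $F$ is not full. Let $\Pi$ be the functor from $\mathrm{Rep}(O_{-2})$ to $SL_2$-supermodules that sends $W$ to $\mathbb C^{0|2}$, and let $\mathcal J$ be its kernel on morphisms.

By the fundamental theorems of invariant theory for $SL_2$, the functor $\Pi$ is full. Moreover, $\mathcal J(A^{\otimes r},\mathbf 1)$ is spanned by the permutations of the morphisms $g\otimes f$, where $f$ is arbitrary and
$$g=B_{12}B_{34}+B_{13}B_{24}+B_{14}B_{23}:A^{\otimes4}\to\mathbf 1.$$
Here $B$ is extended by zero from $W$ to $A$.

**Lemma 5.1.** *For all objects $X,Y$ of $\mathcal C_c$, every morphism in $\mathcal J(FX,FY)$ lies in the image of $F$.*

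*Proof.* It suffices to treat tensor powers of $[1]$. Let $\mathcal I$ be the image of $F$. We use element notation for identities of morphisms.

Put $\bar a=a-p(a)1$. Then $\bar a\bar b=B(a,b)\omega$, and any product of three such elements is zero. Since $a\otimes1-1\otimes a=\bar a\otimes1-1\otimes\bar a$, we obtain
$$(\varepsilon\otimes\varepsilon)\Big((a_5\otimes1)\prod_{i=1}^4(a_i\otimes1-1\otimes a_i)\Big)=2\,g(a_1,a_2,a_3,a_4)\,p(a_5).$$
The left side is a combination of cobordisms, so $g\otimes p\in\mathcal I$. Setting $a_5=1$ gives $g\in\mathcal I$.

Bend two legs of $g$ to get $G\in\operatorname{End}(A\otimes A)$. It vanishes on the summands other than $W\otimes W$. On $W\otimes W$ it equals $1+\sigma+u$, where $\sigma$ is the crossing and $u$ is the cup-cap. Since $u^2=-2u$ and $\sigma u=u\sigma=u$, we have $G^2=2G$.

Let $\mathcal I'=\{f:G\otimes f\in\mathcal I\}$. It contains $\mathcal I$ and $p$. It is closed under composition because $G^2=2G$. It is closed under $f\mapsto f\otimes\mathrm{id}$ and contains the permutations, so it is closed under tensor product. By (c), it contains every morphism.

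Hence $g\otimes f\in\mathcal I$ for all $f$. The lemma follows by duality. ∎

**Proposition 5.2.** *We have $FX_{(1^k)}\cong W_{(1^k)}\oplus W_{(1^{k-1})}$ for $k\ge1$, and $FX_\lambda\cong W_\lambda$ for all other $\lambda$.*

*Proof.* Write $S^k$ for the simple $SL_2$-module of dimension $k+1$. Since $\Pi$ is full, the nonzero objects $\Pi W_\lambda$ are simple and pairwise non-isomorphic. The module $S^k$ occurs in $\Pi(\Lambda^kW)$ and in no lower tensor power. So $\Pi W_{(1^k)}=S^k$, and $\Pi$ kills all other $W_\lambda$.

Both $\Pi F$ and the composite of $Q$ with restriction to $SL_2$ are symmetric monoidal, and both send $[1]$ to $\mathbf 1^{\oplus2}\oplus\mathbb C^{0|2}$. The classes of the $\mathbb S_\nu[1]$ span the Grothendieck group, so the two functors agree on it. By (F4) and semisimplicity, $\Pi FX_{(1^k)}\cong S^k\oplus S^{k-1}$ for $k\ge1$, and $\Pi FX_\lambda=0$ if $\lambda$ has at least two columns.

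In the latter case $\operatorname{End}(FX_\lambda)\subset\mathcal J$. By Lemma 5.1, this ring is a quotient of the local ring $\operatorname{End}(X_\lambda)$. So $FX_\lambda=W_\lambda$ by (b).

In the former case $FX_{(1^k)}=W_{(1^k)}\oplus W_{(1^{k-1})}\oplus Z$ with $\Pi Z=0$. The projector onto $Z$ lies in $\mathcal J$, so it is the image of an element of the local algebra $\operatorname{End}(X_{(1^k)})$. It is not invertible, so it is nilpotent. Hence $Z=0$. ∎

By (a), we get $H^2b^{-2}_\lambda=\chi_\lambda$ when $\lambda$ has at least two columns, and
$$H^2b^{-2}_{(1^k)}=\chi_{(1^k)}+\chi_{(1^{k+1})}\qquad(k\ge0).$$
Since $\chi_{(1^j)}$ has no terms of degree below $j$, the alternating sum of these identities converges. This proves **Theorem B(4)**. ∎

The form of Proposition 5.2 was suggested by the results of Rudakov and Shen on tensor modules over Hamiltonian Lie algebras, read through the dictionary of [SS]. The proof does not use them.

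## 6. Proof of Theorem D

We first recall the obstruction of [KKO]. If there is a linear monoidal functor to a tensor category, then every nilpotent endomorphism has trace zero. To see this, filter by the images of its powers and use additivity of traces [EGNO, §4.7]. But a pole of order $e\ge2$ gives $\operatorname{tr}(y^{e-1})=\gamma\,\varepsilon(y^{e-1})\ne0$. A polynomial factor of degree $m\ge2$ gives $\operatorname{tr}(x^{m-1})=\alpha_m\neq0$.

Under the hypotheses of the theorem, (F2) gives
$$\mathcal C_\alpha\simeq\mathcal C_P\boxtimes\mathrm{Rep}(S_{t_1})\boxtimes\dots\boxtimes\mathrm{Rep}(S_{t_s}),$$
where the first factor is omitted if $P=0$.

### 6.1. The envelope for $P=0$

Each $\mathrm{Rep}(S_{t_j})$ is a full subcategory of a symmetric tensor category of finite length in which every object is a quotient of an object of $\mathrm{Rep}(S_{t_j})$ [CO2, FLP2]. Let $\mathcal T'$ be the Deligne product of these tensor categories.

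Then $\boxtimes_j\mathrm{Rep}(S_{t_j})$ is a full subcategory of $\mathcal T'$. Every object of $\mathcal T'$ is a quotient of a sum of external products, and hence of an object of this subcategory. By [CEOP, Theorem 2.2.1], a full embedding with this quotient property is an abelian envelope.

### 6.2. Faithful functors for $P\ne0$

Write $P=\beta_0+\beta_1z$. Choose $t\notin\mathbb Z$, with $\beta_1/t\notin\mathbb Z$ if $\beta_1\neq0$.

If $\beta_1\ne0$, let $W$ be the generator of the semisimple category $\mathcal D=\mathrm{Rep}(O_{\beta_1/t-2})$. If $\beta_1=0$, let $W=\mathbb C^{0|2}$ in $\mathcal D=\mathrm{sVec}$. Form $A(W)$ as in §5, with $\varepsilon(1)=\beta_0/t$. Its generating function is $P/t$.

Let $E_t$ be the generating Frobenius algebra of the semisimple category $\mathrm{Rep}(S_t)$. Then $E_t\boxtimes A(W)$ has generating function $P$ and satisfies $u_P(x)=0$. It defines a functor $\mathcal C_P\to\mathrm{Rep}(S_t)\boxtimes\mathcal D$.

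This functor sends a labelled set partition $\pi$ to the tensor product of $\pi$ with its value on $A(W)$. Set partitions are linearly independent in $\mathrm{Rep}(S_t)$. For fixed $\pi$, the tensor of labels is recovered from its value on $A(W)$ by capping with labelled discs, because $\varepsilon$ is nondegenerate on $\mathbb C[x]/(u_P)$. So the functor is faithful.

Combining it with §6.1 gives faithful symmetric monoidal functors
$$F_t:\mathcal C_\alpha\longrightarrow\mathcal T_t=\mathrm{Rep}(S_t)\boxtimes\mathcal D\boxtimes\mathcal T'.$$
This proves (1).

### 6.3. No envelope for $P\ne0$

We distinguish the $F_t$ by the dimension of a kernel; compare [De, 5.8] and [Co].

Let $A$ be the generator of the factor $\mathcal C_P$. Consider the morphisms
$$\partial:A\to A^{\otimes2},\quad a\mapsto a\otimes1-1\otimes a,$$
$$f:A^{\otimes3}\to A^{\otimes2},\quad a\otimes b\otimes b'\mapsto(a\otimes1)\,\partial(b)\,\partial(b').$$
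For a linear monoidal functor $\iota:\mathcal C_\alpha\to\mathcal T$ to a tensor category, let $K_\iota$ be the kernel of the map $\iota A\to\operatorname{coker}\iota(f)$ induced by $\partial$.

For $\iota=F_t$, the image of $f$ is the square of the diagonal ideal. So $K_\iota$ is the kernel of the universal derivation of the graded algebra $E_t\boxtimes A(W)$. That derivation vanishes on the degree zero part $E_t$, which is a separable algebra. The Euler derivation factors through it and has kernel $E_t$. Hence $K_{F_t}=E_t$, of dimension $t$.

Now suppose that $F_t\cong\Phi\iota$ for an exact monoidal functor $\Phi:\mathcal T\to\mathcal T_t$. Put $K=K_\iota$. Then $\Phi K=E_t$.

Since $\Phi$ is exact and faithful, the image under $\iota$ of the symmetry of $A\otimes A$ restricts to $K\otimes K$. Its mate $\sigma:K^*\otimes K\to K\otimes K^*$ is sent by $\Phi$ to the symmetry, so $\sigma$ is invertible. The scalar
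$$\mathrm{ev}_K\circ\sigma^{-1}\circ\mathrm{coev}_K$$
depends only on $\iota$. Applying $\Phi$ shows that it equals $t$.

So at most one of the functors $F_t$ factors through a given $\iota$, and no weak abelian envelope exists. Together with §6.1, this proves (3).

### 6.4. Interpolation for constant $P$

By (F2) we may assume $P=1$. If $P=0$, omit the first factor below.

Let $G_n$ be the automorphism supergroup scheme of $(\Lambda_n,\varepsilon_1)$. Cobordisms are $G_n$-invariant, and $G_n$-invariants are killed by the derivations preserving $\varepsilon_1$. For fixed $n$, Theorem A is a statement about the ranks of finitely many integer matrices. So for all primes $p$ above some bound $p_0(n)$, the set partitions form a basis of the $G_n$-invariant forms on $\Lambda_n^{\otimes r}$ over $\overline{\mathbb F}_p$, for $r\le n+1$.

Over any field, set partitions also form a basis of the $S_N$-invariant forms on the $r$-th tensor power of the permutation module, for $r\le N$.

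Let $O=\mathbb Z[t_1,\dots,t_s]\subset\mathbb C$. Consider the countable set of triples $(n,p,\psi)$, where $n$ is even, $p>p_0(n)$, and $\psi:O\to\mathbb F_p$ is a ring map.

For $0\ne a\in O$, the ring $O[1/a]$ maps to $\mathbb F_p$ for infinitely many $p$: specialize it into a number field and take completely split primes. Hence some ultrafilter contains all the sets $\{n\ge n_0,\ \psi(a)\ne0\}$. The ultraproduct of the fields $\overline{\mathbb F}_p$ is then algebraically closed, has the cardinality of the continuum, and contains $O$. So it is isomorphic to $\mathbb C$ over $O$.

For each triple choose integers $N_j>n$ with $N_j\equiv\psi(t_j)\pmod p$. The Frobenius algebras $\Lambda_n$ and $\overline{\mathbb F}_p^{\,N_j}$ define a functor from $\mathcal C_\alpha$ to the ultraproduct of the categories
$$\operatorname{Rep}(G_n\times S_{N_1}\times\dots\times S_{N_s}).$$
It is fully faithful by the two basis statements above.

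### 6.5. No interpolation for $\deg P=1$

Suppose that $\mathcal C_\alpha$ is an interpolation category. Then so is its full subcategory $\mathcal C_P$. The generator of $\mathcal C_P$ is represented by commutative Frobenius superalgebras $A_i\in\operatorname{Rep}G_i$. We show that $\ker x$ is a $G_i$-direct summand of $A_i$.

Write $A_i=\prod_vA_{i,v}$ as a product of local superalgebras, with units $1_v$ and residue maps $a\mapsto a(v)$. Let $d_v$ be the superdimension of $A_{i,v}$, viewed in the ground field. Then $\varepsilon(xa)=\sum_vd_v\,a(v)$. So $\ker x$ consists of the $a$ with $a(v)=0$ whenever $d_v\ne0$.

Let $E$ be the span of the $1_v$. For every commutative superalgebra $S$, the $S$-span of the even idempotents of $A_i\otimes S$ is $E\otimes S$, because idempotents lift uniquely modulo a nilpotent ideal. Hence $E$ is $G_i$-stable.

The annihilator $E'$ of $E\cap\ker x$ in $E$ is then also $G_i$-stable. It is spanned by the $1_v$ with $d_v\ne0$. Therefore $A_i=E'\oplus\ker x$.

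The projectors onto $E'$ define an endomorphism $q$ of the generator in the ultraproduct. It satisfies $xq=x$, and $qx=0$ because $x^2=0$. By fullness, $q\in\operatorname{End}_{\mathcal C_P}([1])$. By (F3), this algebra maps onto the commutative ring $\mathbb C[x]/(x^2)$. There we get $x=xq=qx=0$, a contradiction. This proves (2) and completes the proof of Theorem D. ∎

## 7. What remains open

Theorems A, B and D are proved in characteristic zero only. We do not decide whether the functor of Theorem A is full outside the stable range. For $\deg P=1$, we do not decide whether $\mathcal C_\alpha$ embeds fully in some tensor category other than the ultraproducts considered here.
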